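# Disjunct matrices beyond the Erdős–Frankl–Füredi threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shangguan and Ge proved that a $t\times n$ $d$-disjunct matrix with $n>t$ has $t\ge\frac{15+\sqrt{33}}{24}d^2$. Hu and Zhang recently obtained the optimal bound $t\ge(d+1)^2$. We show how the bound grows with $n/t$. If $n>\lambda t$ with $1\le\lambda\le2$, then $t\ge(\lambda-o(1))d^2$. If $n/t\to\infty$, then $t\ge(4-o(1))d^2$. Both constants are best possible. For large $d$ and $t\le(\frac32-\varepsilon)d^2$ we also prove the exact inequality $n\le\max\{t,\frac t{d+1}\lfloor\frac{t-1}d\rfloor\}$, whose first case is the bound $t\ge(d+1)^2$.

## 1. Introduction

We identify a binary $t\times n$ matrix with the family $\mathcal F$ of its $n$ columns, viewed as subsets of a $t$-element set of points. It is *$d$-disjunct*, or *$d$-cover-free*, if no member is contained in the union of at most $d$ others.

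Let $t(d,n)$ be the least number of rows of a $d$-disjunct matrix with $n$ columns. For $\lambda\ge1$, let $T_\lambda(d)$ be the least $t$ for which there is a $t\times n$ $d$-disjunct matrix with $n>\lambda t$. In group testing, $T_\lambda(d)$ is the first number of tests at which a disjunct design beats individual testing by more than a factor $\lambda$.

### Previous results

Bassalygo (see [2]) proved $T_1(d)\ge\binom{d+2}2$. Erdős, Frankl and Füredi [3] conjectured $T_1(d)\ge(d+1)^2$. Shangguan and Ge [13] proved $T_1(d)\ge\frac{15+\sqrt{33}}{24}d^2$. In 2026, Huang and Liu [6] proved $T_1(d)\ge d^2+d+2$, and Hu and Zhang [5] proved the conjecture for every $d$.

Affine planes give $T_1(d)=(d+1)^2$ when $d+1$ is a prime power. A stronger general bound must therefore depend on how far $n$ exceeds $t$.

The classical bounds that depend on $n$ [1, 4, 12] are designed for large $n$. They have the form $(c+o(1))d^2\log n/\log d$, and the best constant, $c=1/2$, is due to D'yachkov and Rykov [1]. For $n=O(d^2)$ this expression gives nothing beyond $(1+o(1))d^2$.

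### New results

All asymptotics are for $d\to\infty$.

**Theorem 1.** Uniformly for $1\le\lambda\le2$,
$$T_\lambda(d)=(\lambda+o(1))d^2 .$$
Also, $t(d,n)=(1+o(1))\,d\sqrt n$ uniformly for $d^2\le n\le4d^2$.

**Theorem 2.** Fix an integer $s\ge1$. If $n/d^{s+1}\to\infty$, then
$$t(d,n)\ge(4s-o(1))d^2 .$$
For $s=1$ this is sharp: $t(d,n)=(4+o(1))d^2$ if $n/d^2\to\infty$ and $n\le8d^3$. Likewise $T_\lambda(d)=(4+o(1))d^2$ if $\lambda\to\infty$ and $\lambda\le2d$.

**Theorem 3.** For every $\varepsilon>0$ there is $d_0$ such that, if $d\ge d_0$ and $t\le(\frac32-\varepsilon)d^2$, then every $t\times n$ $d$-disjunct matrix satisfies
$$n\le\max\left\{t,\ \frac t{d+1}\left\lfloor\frac{t-1}d\right\rfloor\right\}.$$

The table compares the coefficients of $d^2$ in bounds for $t(d,n)$. Its second column is the larger of the Hu–Zhang bound and the D'yachkov–Rykov expression.

| Range | Previous lower bound | New lower bound | Construction [9] |
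|---|---|---|---|
| $n=\lambda^2d^2$, $1<\lambda\le2$ | $1$ | $\lambda$ | $\lambda$ |
| $d^2\ll n\le8d^3$ | at most $3/2$ | $4$ | $4$ |
| $d^{s+1}\ll n\le d^{s+1+o(1)}$ | $(s+1)/2$ | $4s$ | $(s+1)^2$ |

The second term in Theorem 3 is Johnson's bound [7] for families of $(d+1)$-sets with pairwise intersections of size at most one. Theorem 3 extends it to arbitrary disjunct matrices. For $t<(d+1)^2$ it gives $n\le t$, so for large $d$ it contains the Hu–Zhang theorem, which our proofs do not use. It also gives exact values past the threshold.

**Corollary 4.** Let $d+1$ be a sufficiently large prime power and let $(d+1)^2\le t<(d+1)^2+d$. The maximum number of columns of a $d$-disjunct matrix with $t$ rows is exactly $t+d+1$.

*Proof.* Theorem 3 gives $n\le\lfloor t(d+2)/(d+1)\rfloor=t+d+1$. For equality, take the lines of an affine plane of order $d+1$ and add $t-(d+1)^2$ new points as singletons. ∎

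### Method

We discard a cheaply coverable part of each member and split the rest into bounded clusters (Section 2). Linear programming duality and a theorem of Kahn then turn the absence of a small cover into a system of prices (Section 3). A second-moment argument in the style of Johnson [7] gives one inequality for these prices (Section 4). Theorems 1 and 2 both follow from it (Sections 5 and 6). Theorem 3 combines Theorem 1 with a weighted form of the private-pair count of [13] (Section 7).

### Conventions

A point or set is *private* if it lies in exactly one member. We use two standard reductions, as in [13].

- **(R1)** Deleting a private point and its member changes the parameters $(d,t,n)$ to $(d,t-1,n-1)$.
- **(R2)** Deleting a member of size $k$ and all its points changes them to $(d-1,t-k,n-1)$.

Write $u_+=\max\{u,0\}$. For a function $\mu$ on points, write $\mu(S)=\sum_{x\in S}\mu(x)$.

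In Sections 2–4 we consider a sequence of $d$-disjunct families $\mathcal F$ such that
$$d\to\infty,\qquad t=O(d^2),\qquad n=\Omega(d^2),\qquad\text{no point is private.}\tag{$*$}$$
Fix $\varepsilon\in(0,1/4)$. Implied constants may depend on $\varepsilon$ and on the sequence. All estimates are uniform over members and points.

For $S\subseteq A\in\mathcal F$, let $\tau_A(S)$ be the least number of members other than $A$ that cover $S$. Then $\tau_A$ is subadditive, $\tau_A(S)\le|S|$, and $\tau_A(A)>d$.

## 2. Clusters

In this section $\mathbb E$ denotes the average over $A\in\mathcal F$.

**Lemma 5.** After passing to a subsequence, there are a constant $K$ and subsets $A^\circ\subseteq A$ for $A\in\mathcal F$, each partitioned into *clusters*, with the following properties.

- (a) $\mathbb E|A^\circ|=O(d)$, and $|A^\circ\cap B|\le K$ for all $B\ne A$.
- (b) Each cluster of $A$ is contained in another member, and so has size at most $K$.
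- (c) Only $O(d^2)$ distinct sets occur as clusters.
- (d) Two points in different clusters of the same member lie together in $o(n/d)$ of the sets $B^\circ$.
- (e) $\mathbb E\,\tau_A(A\setminus A^\circ)\le\varepsilon^2d$.

*Proof.* Put $\delta=\varepsilon^2/5$.

*Step 1: bounded intersections.* We use the greedy covering analysis of Lovász [10]. Starting from $A$, repeatedly remove from the current set its largest intersection with another member. Let $A^{(j)}$ be the first set in this process that meets every other member in at most $j$ points. Each step between $A^{(j)}$ and $A^{(j-1)}$ removes exactly $j$ points. Hence
$$\tau_A(A\setminus A^{(K)})\le\sum_{j>K}\frac{|A^{(j)}|-|A^{(j-1)}|}{j}\le\sum_{j>K}\frac{|A^{(j)}|}{j(j+1)}.$$

Given $j\ge1$, let $p_x$ be the proportion of members $A$ with $x\in A^{(j)}$. Averaging $|A^{(j)}\cap B^{(j)}|$ over all ordered pairs gives
$$\sum_xp_x^2\le j+t/n.\tag{1}$$
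By Cauchy–Schwarz, $\mathbb E|A^{(j)}|\le\sqrt{t(j+t/n)}=O(d\sqrt j)$, uniformly in $j$. Thus $\mathbb E\,\tau_A(A\setminus A^{(K)})=O(d/\sqrt K)$. Fix $K$ so that this is at most $\delta d$.

*Step 2: bounded degrees.* Now take $j=K$ in the definition of $p_x$. Obtain $A'$ from $A^{(K)}$ by removing the points with $p_x>L/d$. The average number removed is at most $(d/L)\sum_x p_x^2$. By (1), this is at most $\delta d$ for a suitable constant $L$.

Let $p_{xx'}$ be the proportion of members with $x,x'\in A'$. Let $\Gamma_i$ be the graph joining distinct points $x,x'$ when $p_{xx'}\ge1/(id)$. Counting ordered pairs of distinct members whose sets $A'$ contain $x$ gives
$$\sum_{x'\ne x}p_{xx'}\,(p_{xx'}-1/n)\le KL^2/d^2 .$$
All terms are nonnegative. So for fixed $i$ and large $d$, the maximum degree of $\Gamma_i$ is at most $2KL^2i^2$.

*Step 3: choice of scale.* Let $c_i(d)$ be the average number of components of $\Gamma_i[A']$, divided by $d$. These numbers are bounded and nonincreasing in $i$. Pass to a subsequence on which $c_i(d)\to c_i$ for every $i$. Fix $i$ such that $c_i-c_j<\delta$ for all $j>i$. Then let $j=j(d)\to\infty$ slowly enough that $c_i(d)-c_j(d)\le\delta$.

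The clusters of $A$ are the components of $\Gamma_i[A']$ that are also components of $\Gamma_j[A']$ and are not private. Let $A^\circ$ be their union. Properties (a), (b) and (d) are immediate. Since $\Gamma_i$ has bounded degree, it has $O(t)$ connected vertex sets of size at most $K+1$. This gives (c).

For (e), consider the discarded components. A point of a private component lies in a private connected subset of $A'$ of size at most $K+1$, because every $(K+1)$-subset of $A'$ is private. Each such set belongs to only one member. So the average number of these points is $O(t/n)=O(1)$.

Each other discarded component merges with another component in $\Gamma_j[A']$. There are on average at most $2\delta d$ of them, and each is covered by one other member. Altogether,
$$\mathbb E\,\tau_A(A\setminus A^\circ)\le4\delta d+O(1)\le\varepsilon^2d.\qquad∎$$

## 3. Prices

In a hypergraph with nonnegative edge weights, the *load* of a vertex or pair is the total weight of the edges containing it. We use the following form of the Frankl–Rödl–Pippenger theorem.

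**Theorem (Kahn [8, Theorem 1.2]).** For all $K$ and $\gamma>0$ there is $\eta>0$ with the following property. If edges have size at most $K$, vertex loads are at most $1$, pair loads are at most $\eta$, and the total weight is $\omega$, then there is a matching with at least $(1-\gamma)\omega$ edges.

We need its standard covering version and include the derivation.

**Lemma 6.** For all $K$ and $\gamma\in(0,1)$ there are $\eta>0$ and $M$ with the following property. Suppose a weighted hypergraph on $W$ has edges of size at most $K$, vertex loads at least $1$, pair loads at most $\eta$, and total weight $\omega$. Then $W$ can be covered by at most $\omega+\gamma|W|+M+2$ edges.

*Proof.* Move weight from edges to their subsets until all vertex loads equal $1$, and discard the empty edge. This increases neither $\omega$ nor any pair load. Now $\omega\le|W|\le K\omega$.

Add a set $Z$ of $\lceil K\omega-|W|\rceil+M$ new vertices, where $M>K$. Spread the weight of each edge evenly over its extensions to a $K$-set by vertices of $Z$. New vertices have load at most $1$, and pairs meeting $Z$ have load at most $K/M$.

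For small $\eta$ and large $M$, Kahn's theorem gives a matching of $\lceil(1-\gamma/K)\omega\rceil$ edges. It misses at most $\gamma\omega+M+1$ vertices. Replace its edges by the original edges they came from, and cover the missed vertices of $W$ one at a time. ∎

A *price* on a finite set $C$ is a monotone subadditive function $y:2^C\to[0,1]$ with $y(\emptyset)=0$. A *piece* of $A$ is a nonempty subset of one of its clusters. Put
$$r=(1-2\varepsilon)d .$$

**Lemma 7.** There is $\mathcal G\subseteq\mathcal F$ with $|\mathcal G|\ge(1-2\varepsilon)n$ such that each $A\in\mathcal G$ has a price $y_A$ on each of its clusters $C$, satisfying
$$\sum_Cy_A(C)=r\qquad\text{and}\qquad\sum_{B\ne A}\bigl(X(A,B)-1\bigr)_+=o(n),$$
where $X(A,B)=\sum_Cy_A(C\cap B^\circ)$.

*Proof.* By Lemma 5 and Markov's inequality, at least $(1-2\varepsilon)n$ members satisfy $|A^\circ|=O(d)$ and $\tau_A(A^\circ)\ge(1-\varepsilon)d$. These form $\mathcal G$. Fix one of them, $A$.

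For $B\ne A$, let $e_B$ be the set of nonempty intersections of $B^\circ$ with clusters of $A$. It consists of at most $K$ pieces, from distinct clusters.

Put $\beta=\Lambda d/n$. By (d), we can let $\Lambda\to\infty$ so slowly that the following holds for some $\eta=o(1)$. For any weights $w_B\in[0,\beta]$ and any $x,x'$ in different clusters of $A$,
$$\sum_{B:\ x,x'\in B^\circ}w_B\le\eta.\tag{2}$$

Consider a linear program with variables $w_B\in[0,\beta]$, $\sigma_C\ge0$ and $\theta_{C,R}\ge0$. Here $R$ runs over the collections of pieces with union $C$. We minimise $\sum_Bw_B+\sum_C\sigma_C$ subject to
$$\sigma_C+\sum_R\theta_{C,R}=1,\qquad\sum_{R\ni S}\theta_{C,R}\le a_S:=\sum_{B:\ S\in e_B}w_B,$$
for every cluster $C$ and every piece $S\subseteq C$. Taking all $\sigma_C=1$ shows that the optimum $v$ is $O(d)$.

**Claim.** $\tau_A(A^\circ)\le v+o(d)$.

Take an optimal solution and fix $\gamma\in(0,1/2)$. Independently for each cluster $C$, select the collection $R$ with probability $\theta_{C,R}$, and select nothing with probability $\sigma_C$. Let $I_S$ indicate that the piece $S$ is selected, so $\mathbb EI_S\le a_S$. Call $S$ *rare* if $a_S<\gamma$. Define
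$$Z_S=\begin{cases}1&\text{if $S$ is rare,}\\ 1+(I_S-\mathbb EI_S)/a_S&\text{otherwise,}\end{cases}\qquad w_B'=w_B\prod_{S\in e_B}Z_S .$$
Then $0\le Z_S\le1+1/\gamma$ and $\mathbb EZ_S=1$. By independence, $\mathbb Ew_B'=w_B$.

If $S$ is selected and not rare, then $Z_S\ge1/a_S$. Its load under $w'$ is therefore at least
$$Y_S:=\frac1{a_S}\sum_{B:\ S\in e_B}w_B\prod_{S'\in e_B\setminus\{S\}}Z_{S'} .$$
For every non-rare $S$ we have $\mathbb EY_S=1$. Two summands of $Y_S$ are independent unless the corresponding sets $B^\circ$ meet a common cluster other than that of $S$. For a given $B$, the other clusters it meets contain at most $K^2$ points. By (2),
$$\operatorname{Var}Y_S\le K^2\eta\,(1+1/\gamma)^{2K}/\gamma=o(1).$$

Say that a cluster *fails* if nothing is selected in it, or a rare piece is selected in it, or one of its non-rare pieces has $Y_S<1-\gamma$. By Chebyshev's inequality, $C$ fails with probability at most $\sigma_C+2^K\gamma+o(1)$. By (b), each failed cluster can be covered with one member.

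Let $W$ be the set of selected pieces in the other clusters, so $|W|\le2^K|A^\circ|$. Give $e_B\cap W$ the weight $w_B'/(1-\gamma)$. Vertex loads are at least $1$, and pair loads are $o(1)$ by (2). A cover of $W$ by these edges gives a cover of the corresponding clusters by members. Apply Lemma 6 and take expectations:
$$\tau_A(A^\circ)\le\frac{\sum_Bw_B}{1-\gamma}+\sum_C\sigma_C+2^{K+1}\gamma|A^\circ|+o(d).$$
Since $\gamma$ is arbitrary, the claim follows.

Thus $v\ge r$ for large $d$. By linear programming duality there are $z_C,u_S,\xi_B\ge0$ with
$$z_C\le1,\qquad z_C\le\sum_{S\in R}u_S,\qquad\sum_{S\in e_B}u_S\le1+\xi_B,\qquad\sum_Cz_C-\beta\sum_B\xi_B=v,$$
where the second inequality holds for each $R$ with union $C$. (The variables $z_C$ are free in the dual, but a negative one could be raised to $0$.) In particular,
$$\sum_Cz_C\ge r,\qquad\sum_B\xi_B\le|A^\circ|/\beta=o(n).$$

For $S\subseteq C$, let $y_A(S)$ be the minimum of $z_C$ and the least $u$-weight of a collection of pieces covering $S$. This is a price, with $y_A(C)=z_C$ and $y_A(S)\le u_S$ for each piece $S$. Hence $X(A,B)\le1+\xi_B$. Finally, multiply all prices by $r/\sum_Cz_C\le1$. ∎

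## 4. The main inequality

Let $N=|\mathcal G|$. Suppose that for each $A\in\mathcal G$ we have a nonnegative function $\pi_A$ on its pieces and a nonnegative function $\mu_A$ on $A^\circ$, both extended by zero. Suppose also that, for all pieces $S$ and clusters $C$ of $A$,
$$\pi_A(S)\le y_A(S),\qquad\sum_{S\subseteq C}\pi_A(S)=y_A(C),\qquad\mu_A(S)\le y_A(S).\tag{3}$$

Fix $s\ge1$ and perform the following experiment.

1. Choose $A\in\mathcal G$ uniformly.
2. Choose pieces $S_1,\dots,S_s$ independently with distribution $\pi_A/r$. Put $J=(S_1,\dots,S_s)$.
3. Choose $B$ so that, given $J$, the members $A$ and $B$ are independent and identically distributed.

**Lemma 8.** We have
$$\frac sr\,\mathbb E\sum_S\pi_A(S)^2+\sum_x\Bigl(\mathbb E\sqrt{\mu_A(x)}\Bigr)^2\le1+r\Pr(A=B)+o(1).\tag{4}$$
Moreover, summing over the possible values $j$ of $J$,
$$\Pr(A=B)=\frac1N\sum_j\frac{\mathbb E[\Pr(j\mid A)^2]}{\mathbb E[\Pr(j\mid A)]}=O(d^s/N).\tag{5}$$

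*Proof.* By (b) and (c), $J$ takes $O(d^{2s})$ values. Also $\Pr(j\mid A)\le r^{-s}$, and
$$\Pr(J=j,\,A=A_0,\,B=B_0)=\frac{\Pr(j\mid A_0)\Pr(j\mid B_0)}{N^2\Pr(j)}.\tag{6}$$
This gives (5). To prove (4), we bound $\mathbb EX(A,B)$ from both sides.

*Upper bound.* We have $X(A,A)=r$, and $X(A,B)\le K$ for $A\ne B$. Fix $\gamma>0$. The values $j$ with $\Pr(j)<\gamma d^{-2s}$ have total probability $O(\gamma)$. For every other $j$, the quantity (6) is $O(1/(\gamma N^2))$.

Given $A_0\ne B_0$, the quantity (6) is nonzero for at most $2^{Ks}$ values of $j$, since each $S_i$ must lie in $A_0^\circ\cap B_0^\circ$. Lemma 7 now gives
$$\mathbb E\bigl[(X(A,B)-1)_+\mathbf 1_{A\ne B}\bigr]\le O(\gamma)+o(1).$$
As $\gamma$ is arbitrary, $\mathbb EX(A,B)\le1+r\Pr(A=B)+o(1)$.

*Lower bound.* Let $D$ be the union of the clusters of $A$ that contain $S_1,\dots,S_s$. Each $S_i$ lies in $B^\circ$. By (3) and monotonicity,
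$$X(A,B)\ge\sum_i\pi_A(S_i)-s\,\mathbf 1[\text{two of the $S_i$ lie in one cluster}]+\mu_A(B^\circ\setminus D).$$
The first sum has expectation $\frac sr\mathbb E\sum_S\pi_A(S)^2$. Given $A$, each $S_i$ falls in a given cluster with probability at most $1/r$. So the indicator has expectation $o(1)$.

Put $\phi_x=\sqrt{\mu_A(x)}\,\mathbf 1[x\notin D]$. This depends only on $A$ and $J$, and it vanishes unless $x\in A^\circ$. By conditional independence and Cauchy–Schwarz,
$$\mathbb E\bigl[\phi_x^2\,\mathbf 1_{x\in B^\circ}\mid J\bigr]=\mathbb E[\phi_x^2\mid J]\,\Pr(x\in A^\circ\mid J)\ge\mathbb E[\phi_x\mid J]^2 .$$
Average over $J$ using Jensen's inequality, and sum over $x$:
$$\mathbb E\,\mu_A(B^\circ\setminus D)\ge\sum_x(\mathbb E\phi_x)^2\ge\Bigl(1-\frac sr\Bigr)^2\sum_x\Bigl(\mathbb E\sqrt{\mu_A(x)}\Bigr)^2 .$$
Since $\mu_A(x)\le1$, the last sum is at most $K+t/N=O(1)$, as in (1). Dropping the factor $(1-s/r)^2$ therefore costs $o(1)$. ∎

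## 5. Splitting the price of a cluster

Theorem 1 needs functions satisfying (3) with $\pi_A$ supported on single points. The next lemma provides them. Put
$$\psi(u)=u^2(3-u)^2/4 .$$
On $[0,1]$ this function is increasing, and
$$\psi(u)\le\tfrac94u^2,\qquad u-\psi(u)=\tfrac14u(1-u)^2(4-u)\ge\tfrac34u(1-u)^2.\tag{7}$$

**Lemma 9.** For every price $y$ on a finite set $C$ there is $\pi:C\to[0,1]$ with $\pi(C)=y(C)$ such that
$$\pi(x)\le y(\{x\})\quad(x\in C),\qquad\sum_{x\in S}\psi(\pi(x))\le y(S)\quad(S\subseteq C).$$

*Proof.* It suffices to satisfy the two kinds of constraint with $\pi(C)\ge y(C)$, since we can then scale $\pi$ down.

Start from $\pi=0$ and raise all unfrozen coordinates at the same rate. Whenever a constraint involving an unfrozen point is tight, record its set ($\{x\}$ or $S$) and freeze the unfrozen points of that set. Handle ties one at a time. Eventually all points are frozen. Suppose, for a contradiction, that now $\pi(C)<y(C)\le1$.

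Scan the recorded sets in reverse order. Keep a set if some point that it froze lies in no set kept so far, and call one such point its *leader*. The kept sets cover $C$. A leader has the largest $\pi$-value in its set. It lies in no other kept set: later sets are excluded by its choice, and earlier sets because it was still unfrozen after they were recorded.

A kept set from a constraint of the first kind is a singleton $\{x\}$ of price $\pi(x)$, disjoint from all other kept sets. For the remaining kept sets, let $L$ be the set of their leaders and $M$ the set of their other points. Let $k(x)$ be the number of kept sets containing $x$. We show that
$$\sum_{x\in L}\psi(\pi(x))+\sum_{x\in M}k(x)\psi(\pi(x))\le\pi(L)+\pi(M).\tag{8}$$
The left side is the total price of these sets. So (8) and subadditivity give $y(C)\le\pi(C)$, the desired contradiction.

If $k(x)=1$ throughout $M$, then (8) follows from $\psi(u)\le u$. Otherwise, put
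$$w=\max\{k(x)\pi(x):x\in M,\ k(x)\ge2\},\qquad Q=\pi(M).$$
For some $k\ge2$, the set $L$ contains $k$ leaders of value at least $w/k$ each. Hence $\pi(L)\ge w$, and $\pi(L\setminus\{x\})\ge w/2$ for every $x\in L$. Since $\pi(C)\le1$, every $x\in L$ satisfies $1-\pi(x)\ge Q+w/2$. By (7),
$$\sum_{x\in L}\bigl(\pi(x)-\psi(\pi(x))\bigr)\ge\tfrac34w\,(Q+w/2)^2\ge\tfrac32w^2Q .$$
For $x\in M$, (7) gives
$$k(x)\psi(\pi(x))\le\max\{1,\tfrac94w\}\,\pi(x)\le\bigl(1+\tfrac32w^2\bigr)\pi(x).$$
The last step holds because $\frac32w^2-\frac94w+1$ has negative discriminant. These two estimates prove (8). ∎

## 6. Proofs of Theorems 1 and 2

**Proposition 10.** Assume $(*)$.

- (i) $t\ge\min\{d\sqrt n,\,2d^2\}-o(d^2)$.
- (ii) If $s\ge1$ is fixed and $n/d^{s+1}\to\infty$, then $t\ge(4s-o(1))d^2$.

*Proof.* If either statement failed, it would fail by a fixed multiple of $d^2$ along a subsequence. So it suffices to prove each statement along a further subsequence, with $r,N$ in place of $d,n$, for every fixed $\varepsilon$. We may therefore use Lemmas 5, 7 and 8.

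(i) Apply Lemma 9 to every cluster. Regard the resulting $\pi_A$ as a function on singleton pieces, and put $\mu_A(x)=\psi(\pi_A(x))$. Then (3) holds. Take $s=1$.

For the points with $\mathbb E\pi_A(x)>0$, of which there are at most $t$, put
$$U_x=r\,\mathbb E\pi_A(x),\qquad a_x=\frac{\mathbb E[\pi_A(x)^2]}{\mathbb E\pi_A(x)}\in(0,1].$$
Using (5) for the last identity, we have
$$\sum_xU_x=r^2,\qquad\mathbb E\sqrt{\mu_A(x)}=\frac{(3-a_x)U_x}{2r},\qquad r\Pr(A=B)=\frac1N\sum_xa_x .$$
Let $\rho=\max\{r/\sqrt N,\,1/2\}$. Multiply (4) by $r^2$, and use $(3-a)^2/4\ge2-a$ and $r^2/N\le\rho^2$. This gives
$$\sum_x\Bigl((2-a_x)U_x^2-(1-a_x)U_x-a_x\rho^2\Bigr)\le o(d^2).$$
The summand equals
$$2\rho U_x-2\rho^2+(U_x-\rho)^2+(1-a_x)(U_x^2-U_x+\rho^2).$$
The last two terms are nonnegative, since $\rho\ge1/2$. Hence $2\rho r^2-2\rho^2t\le o(d^2)$, and
$$t\ge r^2/\rho-o(d^2)=\min\{r\sqrt N,\,2r^2\}-o(d^2).$$

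(ii) Put $\pi_A(C)=y_A(C)$ on whole clusters, and $\pi_A=0$ on all other pieces. For a cluster $C$ let $b=\sum_{x\in C}y_A(\{x\})$, so that $b\ge y_A(C)$. For $x\in C$ put $\mu_A(x)=y_A(\{x\})^2/b$, or $0$ if $b=0$. For every piece $S\subseteq C$,
$$\mu_A(S)\le\max_{x\in S}y_A(\{x\})\le y_A(S),$$
so (3) holds. Also $\sum_{x\in C}\sqrt{\mu_A(x)}=\sqrt b\ge\sqrt{y_A(C)}$.

Let $m=\frac1r\mathbb E\sum_Cy_A(C)^2$. Since $\mathbb E\sum_Cy_A(C)=r$, Hölder's inequality gives
$$\Bigl(\mathbb E\sum_C\sqrt{y_A(C)}\Bigr)^2\ge r^2/m .$$
By Cauchy–Schwarz, the second term of (4) is therefore at least $r^2/(mt)$. By (5), $r\Pr(A=B)=O(d^{s+1}/n)=o(1)$. So (4) yields
$$1+o(1)\ge sm+\frac{r^2}{mt}\ge2r\sqrt{s/t},$$
that is, $t\ge(4s-o(1))r^2$. ∎

The upper bounds come from the Kautz–Singleton construction [9]. Let $p\ge kd+1$ be prime. Take the graphs of all polynomials of degree at most $k$ over $\mathbb F_p$, restricted to $kd+1$ fixed arguments. Two graphs share at most $k$ points, so this family is $d$-disjunct, with
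$$t=(kd+1)p,\qquad n=p^{k+1}.\tag{9}$$

**Proof of Theorem 1.** Suppose that for some fixed $c>0$ and arbitrarily large $d$ there are $\lambda\in[1,2]$ and a $d$-disjunct family with $n>\lambda t$ and $t\le(\lambda-c)d^2$. Both inequalities survive (R1), so we may assume that no point is private. Bassalygo's bound gives $n>t\ge\binom{d+2}2$, so $(*)$ holds.

Since $t\le(2-c)d^2$, Proposition 10(i) gives
$$t\ge(1-o(1))\,d\sqrt n\ge(1-o(1))\,d\sqrt{\lambda t}.$$
Thus $t\ge(\lambda-o(1))d^2$, a contradiction.

For the upper bound, the prime number theorem gives a prime $p>\lambda(d+1)$ with $p=(\lambda+o(1))d$. Use (9) with $k=1$.

Finally, let $d^2\le n\le4d^2$ and put $\lambda=\sqrt n/d$. The same construction has at least $n$ columns and $(1+o(1))d\sqrt n$ rows. Conversely, if $t<d\sqrt n$ then $n>\lambda t$, so $t\ge T_\lambda(d)=(1-o(1))d\sqrt n$. ∎

**Proof of Theorem 2.** We may assume $t\le4sd^2$. Repeated use of (R1) removes at most $t$ members and leaves a family satisfying $(*)$ and $n/d^{s+1}\to\infty$. Proposition 10(ii) gives the lower bound. It applies to $T_\lambda(d)$ with $\lambda\to\infty$, because then $n>\lambda\binom{d+2}2$.

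For the upper bounds, use (9) with $k=2$ and the least prime $p\ge2d+1$. This gives $t=(4+o(1))d^2$, $n>8d^3$ and $n/t>2d$. ∎

## 7. Proof of Theorem 3

We first treat families with small members. As in [13], we study matchings of non-private pairs. To obtain the floor in Theorem 3, we count pairs separately at each point.

**Lemma 11.** Let $q$ be a positive integer. Suppose a $d$-disjunct family has no private points, has all members of size at most $(3d+1)/2$, and satisfies $t\le(q+1)d$. Then $(d+1)n\le qt$.

*Proof.* Fix a member $A$. Let $H_A$ be the graph of non-private pairs in $A$, and let $m$ be its matching number. The set $A$ is covered by at most $m+(|A|-2m)$ other members, so $|A|-m\ge d+1$.

By the Tutte–Berge formula [11], there is $A^*\subseteq A$ such that
$$m=|A\setminus A^*|+\sum_i\lfloor c_i/2\rfloor,$$
where the $c_i$ are the orders of the components of $H_A[A^*]$. Put $e=|A^*|-d-1$. Then $e\ge\sum_i\lfloor c_i/2\rfloor$, and so
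$$\sum_i(c_i-1)\le2e\le d-1.\tag{10}$$

For $x\in A^*$, let $\nu_A(x)$ be its degree in $H_A[A^*]$, and put
$$f_A(x)=(\nu_A(x)-e)_+,\qquad g_A(x)=1-\frac{f_A(x)}{\nu_A(x)+1}.$$
The point $x$ lies in $d+e-\nu_A(x)\ge d-f_A(x)$ private pairs inside $A^*$. We double count the weights $g_A(x)$.

*Each member has weight at least $d+1$.* The function $(\nu-e)_+/(\nu+1)$ is nondecreasing in $\nu$. By (10),
$$\sum_{x\in A^*}\frac{f_A(x)}{\nu_A(x)+1}\le\sum_i(c_i-1-e)_+\le e .$$
Hence $\sum_{x\in A^*}g_A(x)\ge|A^*|-e=d+1$.

*Each point has weight at most $q$.* Suppose that $x$ lies in exactly $q+j$ of the sets $A^*$. Since $g_A(x)\le1$, we may assume $j\ge1$. Let $\nu$ be the largest of the values $\nu_A(x)$. By (10), $\nu+1\le d$.

Private pairs from different members are distinct, and $x$ also lies in at least $\nu$ non-private pairs. Therefore
$$(q+j)d-\sum_Af_A(x)+\nu\le t-1\le(q+1)d-1 .$$
It follows that $\sum_Af_A(x)\ge(j-1)d+\nu+1\ge j(\nu+1)$. Hence $\sum_Ag_A(x)\le(q+j)-j=q$.

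Summing in both ways gives $(d+1)n\le qt$. ∎

**Proof of Theorem 3.** We may assume $\varepsilon<1/4$. Suppose there are counterexamples with $d$ arbitrarily large. Put
$$q=\max\{d+1,\lfloor(t-1)/d\rfloor\},$$
so that $q\le(\frac32-\varepsilon)d$. We reduce the family while keeping $q$ fixed. Its current parameters $(d',t',n')$ will always satisfy
$$t'\le(q+1)d',\qquad(d'+1)n'>qt'.\tag{11}$$
This holds initially.

If there is a private point, apply (R1). This preserves (11), because $q\ge d'+1$. Otherwise Lemma 11 gives a member of size $k>3d'/2$, and we apply (R2) to it. Stop after $h=\lfloor\varepsilon d/3\rfloor$ applications of (R2).

Throughout the process $d'\ge(1-\varepsilon/3)d$. So each member removed by (R2) has
$$k\ge q+\varepsilon d/2\ge q+2 .$$
Hence $t'-k\le(q+1)(d'-1)$. Also,
$$d'(n'-1)>qt'-\frac{qt'}{d'+1}-d'\ge qt'-q(q+1)-q\ge q(t'-k).$$
Thus (R2) preserves (11) as well. Each step removes a member, and a step is always available, so the process reaches $h$ applications of (R2).

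At the end, $d'=d-h$ and
$$t'\le(q+1)d-h(q+\varepsilon d/2)=qd'-(\varepsilon^2/6-o(1))d^2 .$$
On the other hand, $\lambda=q/(d'+1)$ lies in $[1,2]$, and $n'>\lambda t'$ by (11). Theorem 1 gives
$$t'\ge(\lambda-o(1))d'^2=qd'-o(d^2),$$
a contradiction. ∎

## 8. What remains open

The proofs give no explicit value of $d_0$ and no rate for the $o(1)$ terms. Theorem 2 concerns fixed $s$, so it does not bound the rate of disjunct codes for fixed $d$ and $n\to\infty$.

For fixed $\lambda>2$, our results and (9) place $T_\lambda(d)/d^2$ between $2-o(1)$ and $\min\{\lambda,4\}+o(1)$. Theorem 2 shows that $\liminf_{d\to\infty}T_\lambda(d)/d^2$ tends to $4$ as $\lambda\to\infty$. We do not know whether $T_\lambda(d)=(\min\{\lambda,4\}+o(1))d^2$ for every fixed $\lambda\ge1$.
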